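\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,a4wide,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\GFS}{\Gamma_{F,S}}
\newcommand{\GFv}{\Gamma_{F_v}}
\newcommand{\OK}{\O[[K]]}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\hot}{\widehat{\bigotimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
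\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecturestar}{Conjecture}
\newtheorem*{theoremstar}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Completed homology and Venkatesh's conjecture without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\PGL_2$ over a CM field in which $p\geq5$ splits completely. Under standard conjectures, Molin proved that the $\Pi$-part of $p$-adic homology is naturally a free module over a $\Tor$-algebra of Galois deformation rings, as predicted by Venkatesh. His proof rests on a big $R=T$ theorem, obtained by patching completed homology. We prove the same results without patching. In its place we use an elementary inequality between lengths at one Taylor--Wiles level at a time, together with the dimensions of the two lowest homology groups.
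\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a CM field $F$ of degree $2l_0$, a prime $p\geq 5$ which splits completely in $F$, and a regular algebraic cuspidal automorphic representation $\Pi$ of $\PGL_2/F$. The Hecke eigenvalues of $\Pi$ occur in the homology of a locally symmetric space $X_U$, with coefficients in a local system $\sigma$ over a $p$-adic field $E$. They do so in $l_0+1$ consecutive degrees, starting from $q_0=l_0$:
\[
\dim_E H_{q_0+i}(X_U,\sigma)_\Pi=m_\Pi\binom{l_0}{i}.\tag{$\star$}
\]
Let $\rho\colon\GFS\to\GL_2(E)$ be the Galois representation of $\Pi$ and put $V_\Pi=H^1_f(\GFS,\ad^0\rho(1))$. In its $p$-adic form, Venkatesh's explanation of $(\star)$ reads as follows.

\begin{conjecturestar}[Venkatesh]
The exterior algebra $\bigwedge^\ast V_\Pi$ acts naturally on $H_\ast(X_U,\sigma)_\Pi$, which is then free of rank $m_\Pi$.
\end{conjecturestar}

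Molin \cite{Mol24} gave a conditional proof, and the purpose of this article is to simplify it. Write $R$ for the deformation ring of $\rho$, $A$ for that of the tuple $(\rho|_{\GFv})_{v\mid p}$, and $B$ for the potentially semistable quotient of $A$.

\begin{theoremstar}[Theorem \ref{main}]
Under the hypotheses of \cite[Thm.~5.2.1]{Mol24}, $H_\ast(X_U,\sigma)_\Pi$ is naturally a free graded module of rank $m_\Pi$ over $\Tor^A_\ast(R,B)$. If $R$ is formally smooth, then canonically
\[
\Tor^A_\ast(R,B)\cong{\bigwedge}^\ast V_\Pi .
\]
\end{theoremstar}

The action is defined as in \cite{Mol24}. Following an idea of Pan \cite{Pan22}, one uses Pa\v{s}k\={u}nas' theory to turn completed homology into a finitely generated $R$-module $M$. The $\Pi$-part of homology is then $\Tor^A_\ast(M,N)$ for a free $B$-module $N$. The difficulty is to show that $M$ is free over $R$. Molin does this by passing to the patched complex of Gee--Newton \cite{GN22}. He shows that its homology lies in Pa\v{s}k\={u}nas' category, determines the dimension and regularity of the patched rings, estimates the depth of the patched module, and descends.

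We prove freeness by counting relations. Write $R$ as a quotient of a ring $A[[x_1,\dots,x_s]]$, and let $b_0$ and $b_1$ be the minimal numbers of generators and relations of $M$ over this ring. The cases $i=0,1$ of $(\star)$ give
\[
b_1\leq(3l_0+s)\,b_0 .
\]
On the other hand, Taylor--Wiles primes show that the equations of $R$ already account for $(3l_0+s)b_0$ independent relations. So $M$ has no other relations, and it is free. The lower bound comes from an inequality between lengths modulo $\varpi^n$, where $\varpi$ is a uniformiser of $E$. This inequality is proved for each $n$ separately (Proposition \ref{criterion}), and the only limit taken is a limit of real numbers.

No patched ring, module or complex is needed. Nor do we need framed deformations, the geometry of local deformation rings away from $p$, or any estimate for the depth of a global module. Local-global compatibility at $p$ is used only at the original tame level, and the vanishing of the adjoint Selmer group, assumed in \cite{Mol24}, comes out as a consequence. The theorem remains conditional; Section \ref{hyp} displays exactly what is assumed about completed homology.

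Using Taylor--Wiles primes to compare lengths, without patching, goes back to Wiles \cite[Ch.~3]{Wil95}. It was taken up by Kisin \cite{Kis04} and Khare--Patrikis \cite{KP26} to bound Selmer groups in defect zero. Bounds on $b_1$ in terms of $b_0$ appear in the balanced modules of Calegari--Geraghty \cite{CG18}. The closest precedent for our criterion is Brochard's theorem \cite[Thm.~1.4]{Bro22}, which deduces freeness from such a bound for a single local homomorphism with complete intersection fibre; see also \cite{BIK}. Our criterion tolerates a bounded error, which is what lets it work at a characteristic $0$ point of a singular ring. The identification of the $\Tor$-algebra through the Poitou--Tate sequence follows Hansen--Thorne \cite{HT17} and \cite{Mol24}. Finally, derived deformation rings and patching give free actions in other settings \cite{GV18,Mol26}. The result of \cite{Mol26} has milder hypotheses, but its action is not shown to be independent of the choices made in patching.

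\subsection*{Outline}
Section \ref{sec:setup} fixes notation and proves the freeness criterion. Section \ref{sec:galois} bounds the cotangent modules of deformation rings at Taylor--Wiles level. Section \ref{sec:repr} constructs the action and the modules to which the criterion is applied. The main theorem is proved in Section \ref{sec:main}. We use the setting and normalisations of \cite{Mol24}, but none of its results.

\section{Setup and preliminaries}\label{sec:setup}

Let $E/\Q_p$ be a sufficiently large finite extension, with integers $\O$, uniformiser $\varpi$ and residue field $k$. Let $\eps$ be the cyclotomic character, and put
\[
G=\prod_{v\mid p}\PGL_2(F_v),\qquad K=\prod_{v\mid p}K_v,\qquad K_v=\PGL_2(\O_{F_v}).
\]

\subsection{Homology of arithmetic locally symmetric spaces}\label{setting}
Let $S$ be a finite set of finite places containing those above $p$. Fix a tame level $U^p$, hyperspecial outside $S$, such that $\Pi$ has non-zero $U^p$-fixed vectors and $KU^p$ is good, that is, neat and a product of subgroups of the $\PGL_2(\O_{F_v})$. The weight $\lambda$ and the inertial types $\tau_v$ of $\Pi$ define locally algebraic $K_v$-representations $\sigma_v=\sigma(\lambda_v,\tau_v)$. We choose lattices $\sigma_v^\circ\subset\sigma_v$ and put $\sigma=\bigotimes_{v\mid p}\sigma_v$.

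Completed homology $\Ht_\ast(U^p)=\varprojlim_{U_p}H_\ast(X_{U_pU^p},\O)$ is finitely generated over $\OK$ and carries commuting actions of $G$ and the big Hecke algebra. There is a Hecke-equivariant spectral sequence
\begin{equation}\label{ss}
\Tor_i^{\OK}\big(\Ht_j(U^p),\sigma\big)\Longrightarrow H_{i+j}(X_{KU^p},\sigma);
\end{equation}
see \cite{CE12,GN22}. Fix an isomorphism $\overline{\Q}_p\cong\mathbb{C}$. Let $\m$ be the maximal ideal of the big Hecke algebra attached to $\Pi$, and let $\T$ be the localisation at $\m$. We assume that the residual representation $\rhobar$ is absolutely irreducible. Let $R^\circ$ be the universal ring for deformations of $\rhobar\colon\GFS\to\GL_2(k)$ with determinant $\eps$. As in \cite[\S4.6]{Mol24}, the Galois representations of \cite{Sch15,CGH20} and the eigenvalues of $\Pi$ give surjections
\[
R^\circ\surj\T\surj\O .
\]
The composite classifies a lattice $\rho^\circ$ in $\rho$. Let $\p$ be its kernel and $R=(R^\circ)_\p^\wedge$ the completed localisation. This is the fixed-determinant deformation ring of $\rho$, and its tangent space is $H^1(\GFS,\ad^0\rho)$ \cite[\S2.3]{Kis09}. Put
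\[
H_i=H_{q_0+i}(X_{KU^p},\sigma)_\Pi=R\otimes_{R^\circ}H_{q_0+i}(X_{KU^p},\sigma)_\m .
\]
As $\m$ is non-Eisenstein, only cuspidal representations contribute to this space. Their $(\mathfrak g,K)$-cohomology gives an integer $m_\Pi\geq1$ such that
\begin{equation}\label{dims}
\p H_i=0\qquad\text{and}\qquad\dim_EH_i=m_\Pi\binom{l_0}{i};
\end{equation}
see \cite[Thm.~2.4.10 and its proof]{ACC} and \cite[Lemme~3.14]{Clo90}.

\subsection{A freeness criterion}
An \emph{augmented ring} is a commutative Noetherian $\O$-algebra $\Lambda$ with an $\O$-algebra map $\Lambda\to\O$. We write $\p_\Lambda$ for the kernel and $\Phi_\Lambda=\p_\Lambda/\p_\Lambda^2$. For a finitely generated $\O$-module $X$, put $\ell_n(X)=\length(X/\varpi^nX)$. Thus
\begin{equation}\label{ell}
n\rank X\leq\ell_n(X)\leq n\rank X+\length X_{\mathrm{tors}}.
\end{equation}

\begin{proposition}\label{criterion}
Let $\Lambda\surj T$ be a surjection of augmented rings and $L$ a finitely generated $T$-module. Put $b_i=\rank_\O\Tor_i^\Lambda(\O,L)$, and let $r$ be an integer with $b_1\leq rb_0$. Suppose that there is a constant $C$ with the following property. For every $n\geq1$ there are a commutative square of surjections of augmented rings
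\[
\begin{CD}
\Lambda'@>>>T'\\
@VVV@VVV\\
\Lambda@>>>T
\end{CD}
\]
and a $T'$-module $L'$ such that
\begin{itemize}
\item[(a)] $\Lambda\otimes_{\Lambda'}L'\cong L$ and $\Tor_1^{\Lambda'}(\Lambda,L')=0$;
\item[(b)] $\ell_n(\Phi_{\Lambda'})-\ell_n(\Phi_{T'})\geq rn-C$.
\end{itemize}
Then $L_{\p_T}$ is free over $T_{\p_T}$.
\end{proposition}

\begin{proof}
Let $W$ be the kernel of the surjection $\p_\Lambda\otimes_\Lambda L\to\p_T\otimes_TL$. The group $\Tor_1^\Lambda(\O,L)$ is the kernel of $\p_\Lambda\otimes_\Lambda L\to L$, and likewise for $T$. So we have an exact sequence of finitely generated $\O$-modules
\[
0\to W\to\Tor_1^\Lambda(\O,L)\to\Tor_1^T(\O,L)\to0 .
\]
It suffices to show that $\rank W\geq rb_0$. Indeed, $\Tor_1^T(\O,L)$ is then torsion, so $\Tor_1^{T_{\p_T}}(E,L_{\p_T})=0$, which means that $L_{\p_T}$ is free.

Fix $n$, and define $W'$ in the same way, by the exact sequence
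\begin{equation}\label{Wprime}
0\to W'\to\p_{\Lambda'}\otimes_{\Lambda'}L'\to\p_{T'}\otimes_{T'}L'\to0 .
\end{equation}
We claim that the natural map $W'\to W$ is injective. Let $\fa=\ker(\Lambda'\to\Lambda)$. By the first half of (a), the sequence
\[
\fa\otimes_{\Lambda'}L'\to\p_{\Lambda'}\otimes_{\Lambda'}L'\to\p_\Lambda\otimes_\Lambda L
\]
is exact. Hence an element $w\in W'$ which vanishes in $W$ comes from some $u\in\fa\otimes_{\Lambda'}L'$. Every element of $W'$ has image zero in $L'$, so $u$ does too. By the second half of (a), the map $\fa\otimes_{\Lambda'}L'\to L'$ is injective. Thus $u=0$ and $w=0$.

Now put $\overline L=\O\otimes_\Lambda L=\O\otimes_{\Lambda'}L'$. Tensoring \eqref{Wprime} over $\Lambda'$ with $\O/\varpi^n$ gives an exact sequence
\[
W'/\varpi^n\to(\Phi_{\Lambda'}/\varpi^n)\otimes_\O\overline L\to(\Phi_{T'}/\varpi^n)\otimes_\O\overline L\to0 .
\]
Since $\O^{b_0}$ is a direct summand of $\overline L$, the kernel of the second map has length at least $b_0(rn-C)$, by (b). Together with the claim and \eqref{ell}, this gives
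\[
b_0(rn-C)\leq\ell_n(W')\leq n\rank W+\length W_{\mathrm{tors}} .
\]
The module $W$ does not depend on $n$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Galois deformation theory}\label{sec:galois}

Write $\rho_v=\rho|_{\GFv}$. From now on we assume:
\begin{itemize}
\item[(i)] $\rhobar$ is absolutely irreducible and $\rhobar(\Gamma_{F(\zeta_p)})$ is adequate;
\item[(ii)] for $v\mid p$, $\rho_v$ is irreducible and potentially semistable of type $(\lambda_v,\tau_v,\eps)$;
\item[(iii)] for $v\in S$, the Weil--Deligne representation of $\rho_v$ is generic.
\end{itemize}
For $v\mid p$ the Hodge--Tate weights of $\rho_v$ are distinct, so $\rho_v$ is absolutely irreducible. For all $v\in S$ we have $\Hom_{\GFv}(\rho_v,\rho_v(1))=0$, by (ii) if $v\mid p$ and by (iii) otherwise. By local duality,
\begin{equation}\label{generic}
H^0(\GFv,\ad^0\rho(1))=0=H^2(\GFv,\ad^0\rho)\qquad(v\in S).
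\end{equation}

\subsection{Local deformation rings}\label{local}
For $v\mid p$, let $A_v^\circ$ be the pseudodeformation ring of $\tr\rhobar|_{\GFv}$ with determinant $\eps$, and let $A_v$ be its completed localisation at $\tr\rho_v$. Then $A_v$ is the fixed-determinant deformation ring of $\rho_v$ \cite{Kis09,Nys96}. By \eqref{generic} and the Euler characteristic formula, it is a power series ring in three variables over $E$.

Let $A_v\surj B_v$ be the completed localisation at $\rho_v$ of Kisin's potentially semistable deformation ring of type $(\lambda_v,\tau_v,\eps)$ \cite{Kis08}. By (iii) and \cite[Thm.~D and \S1.2]{All16}, $B_v$ is formally smooth, and its tangent space is the line $H^1_f(\GFv,\ad^0\rho)=H^1_g(\GFv,\ad^0\rho)$. Put
\[
A^\circ=\hot_{v\mid p}A_v^\circ,\qquad A=\hot_{v\mid p}A_v,\qquad B=\hot_{v\mid p}B_v,
\]
the first product being over $\O$ and the others over $E$. Then $A$ is a completed localisation of $A^\circ$. The rings $A$ and $B$ are power series rings over $E$ in $6l_0$ and $2l_0$ variables respectively. Restriction to decomposition groups gives maps $A^\circ\to R^\circ$ and $A\to R$. In the notation of \cite{Mol24}, $R=R_{\mathcal S,\rho}$, $A=R_{p,\rho}$ and $B=R_{p,\rho}(\sigma)$.

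\subsection{Taylor--Wiles primes}
A \emph{Taylor--Wiles set of level $n$} is a finite set $Q$ of places outside $S$ such that, for each $v\in Q$, we have $\#k(v)\equiv1\bmod p^n$ and $\rhobar(\Frob_v)$ has two distinct eigenvalues. We always choose one of the two. Let $\Delta_Q$ be the maximal $p$-group quotient of $\prod_{v\in Q}k(v)^\times$, and define $R_Q^\circ$ like $R^\circ$, with $S\cup Q$ in place of $S$. It is augmented by $\rho^\circ$.

At $v\in Q$ the universal deformation is a sum of two characters. Restricting the chosen ones to inertia makes $R_Q^\circ$ an $\O[\Delta_Q]$-algebra, and
\begin{equation}\label{RQ}
\O\otimes_{\O[\Delta_Q]}R_Q^\circ=R^\circ
\end{equation}
\cite[\S2.8]{DDT}. Write $\ad_n=\ad^0\rho^\circ/\varpi^n$; the trace form makes this module self-dual. The following lemma is the usual choice of primes, as in \cite{Tho12}.

\begin{lemma}\label{primes}
For every $n\geq1$ there is a Taylor--Wiles set $Q$ of level $n$ such that
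$H^1(\GFS,\ad_1(1))\to\bigoplus_{v\in Q}H^1(\GFv,\ad_1(1))$ is injective.
\end{lemma}

\begin{proof}
The source is finite, so it suffices to find one suitable place for each non-zero class $[\kappa]$. Let $\Sigma=\rhobar(\Gamma_{F(\zeta_p)})$. Adequacy \cite[Def.~2.3]{Tho12} says two things. First, $H^1(\Sigma,k)$, $H^0(\Sigma,\ad_1)$ and $H^1(\Sigma,\ad_1)$ vanish. Second, for each non-zero $k[\Sigma]$-submodule $Y\subset\ad_1$, there is a projector $\epsilon$ onto a generalised eigenspace of an element of $\Sigma$ such that $\tr(\epsilon Y)\neq0$.

Let $F_n=F(\zeta_{p^n})$ and let $F_n'/F_n$ be the extension cut out by $\rhobar$. Since $H^1(\Sigma,k)=0$, we have $\Gal(F_n'/F_n)=\Sigma$. By inflation-restriction, $[\kappa]$ remains non-zero over $F_n$ and then over $F_n'$. So $\kappa(\Gamma_{F_n'})$ spans a non-zero $k[\Sigma]$-submodule $Y$ of $\ad_1$. Choose $g\in\Gamma_{F_n}$ and a projector $\epsilon$ for $\rhobar(g)$ with $\tr(\epsilon Y)\neq0$. Then $\epsilon\neq1$, so $\rhobar(g)$ has distinct eigenvalues.

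For $h\in\Gamma_{F_n'}$ we have $\kappa(hg)=\kappa(h)+\kappa(g)$. After replacing $g$ by some $hg$, we may therefore assume $\tr(\epsilon\kappa(g))\neq0$. It follows that $\kappa(g)\notin(g-1)\ad_1$. By Chebotarev's theorem there is a place $v\notin S$ whose Frobenius approximates $g$, and this place has the required properties.
\end{proof}

\begin{proposition}\label{cotangent}
There is a constant $C$ such that, for every $n$ and every $Q$ as in Lemma \ref{primes},
\[
\ell_n(\Phi_{R_Q^\circ})\leq(3l_0+|Q|)\,n+C .
\]
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma_{F,S\cup Q}$. By (i), $\ad_j$ and $\ad_j(1)$ have no non-zero $\Gamma$-invariants for any $j$. We have $\Hom_\O(\Phi_{R_Q^\circ},\O/\varpi^n)=H^1(\Gamma,\ad_n)$, so the global Euler characteristic formula gives
\[
\ell_n(\Phi_{R_Q^\circ})=3l_0n+\length H^2(\Gamma,\ad_n).
\]
Let $\Sha\subset H^1(\Gamma,\ad_n(1))$ be the group of classes which are trivial at every place of $S\cup Q$. By local and Poitou--Tate duality \cite[Ch.~VII, VIII]{NSW},
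\[
\length H^2(\Gamma,\ad_n)\leq\length\Sha+\sum_{v\in S\cup Q}\length H^0(\GFv,\ad_n(1)).
\]
The terms with $v\in S$ are bounded independently of $n$, since $H^0(\GFv,\ad^0\rho^\circ(1)\otimes E/\O)$ is finite by \eqref{generic}.

Let $v\in Q$ and $j\leq n$. As a $\GFv$-module, $\ad_j(1)$ is the sum of the trivial module $\O/\varpi^j$ and two characters which are non-trivial modulo $\varpi$. So the term at $v$ equals $n$. Moreover, $\ad_n(1)\to\ad_{n-1}(1)$ is surjective on $\GFv$-invariants. Hence $\varpi^{n-1}\colon\ad_1(1)\to\ad_n(1)$ induces an injection on $H^1(\GFv,-)$.

It remains to show that $\Sha=0$. As there are no global invariants, a class in $\Sha[\varpi]$ comes from a class $c\in H^1(\Gamma,\ad_1(1))$. By the injectivity just noted, $c$ is trivial at every $v\in Q$. In particular it is unramified at $Q$, so it lies in $H^1(\GFS,\ad_1(1))$. It is then zero by the choice of $Q$.
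\end{proof}

\section{Representations and completed homology}\label{sec:repr}

\subsection{Representations of $\prod\PGL_2(\Q_p)$}
Let $\fC$ be the Pontryagin dual of the category of locally admissible smooth representations of $G$ on torsion $\O$-modules. It contains completed homology of every tame level.

For $v\mid p$, let $\B_v$ be the block of $\PGL_2(F_v)$ attached to the semisimplification of $\rhobar|_{\GFv}$. This semisimplification is not scalar, because its determinant $\bar\eps$ is not the square of a character. Let $P_{\B_v}$ be the direct sum of the projective envelopes of the $\pi^\vee$, for $\pi\in\B_v$, and put $E_{\B_v}=\End(P_{\B_v})$. Choose a member of $\B_v$ which is supersingular or an irreducible principal series, and let $P_v$ be the corresponding summand of $P_{\B_v}$. We use the following published results.

\begin{theorem}[Pa\v{s}k\={u}nas]\label{paskunas}
Let $v\mid p$.
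\begin{itemize}
\item[(a)] The centre of $E_{\B_v}$ is $A_v^\circ$, and $E_{\B_v}$ is finite over it. Moreover, $\End(P_v)=A_v^\circ$, and $A_v\otimes_{A_v^\circ}E_{\B_v}$ is a matrix algebra over $A_v$.
\item[(b)] $P_{\B_v}$ is a projective compact $\O[[K_v]]$-module.
\item[(c)] $P_v\otimes_{\O[[K_v]]}\sigma_v^\circ$ is finitely generated over $A_v^\circ$, and its base change to $A_v$ is a free $B_v$-module.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), see \cite[Thm.~1.5 and \S1.1]{Pas13}; the rings $\End(P_v)$ are computed in \S\S6, 8 and 10 there. Part (b) is \cite[Cor.~5.3]{Pas15}.

For (c), \cite[\S6]{Pas15} identifies $\End(P_v)$ with the deformation ring of a residual representation with scalar endomorphisms. The module in (c) is the one denoted $M(\sigma_v^\circ)$ there; see \cite[Rem.~5.1.7]{GN22}. By \cite[Cors.~6.4 and 6.5]{Pas15}, it is finitely generated and Cohen--Macaulay, and its annihilator defines Kisin's ring of type $(\lambda_v,\tau_v,\eps)$. Its base change to $A_v$ is thus a faithful Cohen--Macaulay module over the discrete valuation ring $B_v$, and so is free.
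\end{proof}

The $\B_v$ define a block $\fC_\B$ of $\fC$. It has the projective generator $P_\B=\hot_vP_{\B_v}$, whose endomorphism ring is $E_\B=\hot_vE_{\B_v}$. The functor $\Hom_\fC(P_\B,-)$ is an equivalence from $\fC_\B$ to compact right $E_\B$-modules. See \cite[\S3.4]{Pan22} and \cite[App.~B]{GN22}. In particular, $A^\circ$ acts on every object of $\fC_\B$ through the centre of $E_\B$.

Let $e\in E_\B$ be the projector onto the summand $P=\hot_vP_v$, and put
\[
\widehat E=A\otimes_{A^\circ}E_\B,\qquad N=A\otimes_{A^\circ}\big(P\otimes_{\OK}\sigma\big).
\]
Taking tensor products over $v\mid p$ in Theorem \ref{paskunas}, we see that $E_\B$ is finite over $A^\circ$, that $\widehat E$ is a matrix algebra over $A=e\widehat Ee$, and that $N$ is a finite free $B$-module. Also, $P_\B$ is a direct summand of a product of copies of the Noetherian ring $\OK$, so it is flat over $\OK$.

\subsection{Hypotheses on completed homology}\label{hyp}
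Put $\Ht=\Ht_{q_0}(U^p)_\m$. For a Taylor--Wiles set $Q$, let $U_1^p(Q)\subset U_0^p(Q)\subset U^p$ be the usual subgroups: $U_0^p(Q)$ is Iwahori at $Q$, and $U_0^p(Q)/U_1^p(Q)=\Delta_Q$. At these levels, let $\m_Q$ denote the maximal ideal determined by $\m$ and the chosen eigenvalues. Push-forward gives an isomorphism
\begin{equation}\label{iwahori}
\Ht_\ast(U_0^p(Q))_{\m_Q}\cong\Ht_\ast(U^p)_\m;
\end{equation}
see \cite[Lem.~6.25]{KT17} and \cite[\S3.3]{GN22}. From now on we also assume:
\begin{itemize}
\item[(iv)] Local-global compatibility holds, in the following sense.
\begin{itemize}
\item[(a)] $\Ht$ lies in $\fC_\B$, and the action of $A^\circ$ on $\Ht$ through the centre of $E_\B$ agrees with its action through $R^\circ$.
\item[(b)] For each $Q$, the ring $R_Q^\circ$ acts on $\Ht_\ast(U_1^p(Q))_{\m_Q}$ through the Hecke algebra, compatibly with the action of $R^\circ$ at level $U^p$, and $\Delta_Q\to(R_Q^\circ)^\times$ gives the diamond operators.
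\end{itemize}
\item[(v)] $\Ht_i(U^p)_\m=0$ for $i\neq q_0$.
\end{itemize}

\begin{remark}\label{compare}
Hypotheses (i)--(iii) and (v) are those of \cite[Thm.~5.2.1]{Mol24}. Our (iv) spells out the part of the local-global compatibility assumed there that we need.

In \cite{Mol24}, $\Ht$ is taken to be an object of $\fC_\B$ throughout \S5, and the two actions of $A^\circ$ are required to agree on the patched module $M_\infty$. They then agree on its quotient $\Hom_\fC(P_\B,\Ht)$, and hence on $\Ht$. This is (a). Statement (b) is the standing assumption of \cite[\S3.3]{GN22}, under which $M_\infty$ is constructed as a module over the patched deformation ring. It enters \cite{Mol24} through Theorem 5.1.3(i) there. Remark \ref{patched} shows that our proof also applies if one takes as given only the patched module, in place of (b).
\end{remark}

\subsection{The action of the $\Tor$-algebra}
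Define
\[
M^\circ=\Hom_\fC(P,\Ht),\qquad M=R\otimes_{R^\circ}M^\circ .
\]
Since $M$ is an $R$-module and $N$ is a $B$-module, the product on $\Tor$ makes $\Tor_\ast^A(M,N)$ a graded module over $\Tor_\ast^A(R,B)$. The next proposition transports this action to homology. The construction is that of \cite{Mol24}.

\begin{proposition}\label{action}
The $R^\circ$-module $M^\circ$ is finitely generated, and there are natural $R$-linear isomorphisms
\[
H_i\cong\Tor_i^A(M,N).
\]
The resulting action of $\Tor_\ast^A(R,B)$ on $H_\ast$ does not depend on the choice of the summands $P_v$.
\end{proposition}

\begin{proof}
The dual of $\Ht$ is admissible, so its socle has finite length. Hence $\Ht$ is a quotient of a finite sum of copies of $P_\B$. Thus $M_\B=\Hom_\fC(P_\B,\Ht)$ is finite over $E_\B$, and so over $A^\circ$. By (iv)(a) it is finite over $R^\circ$, and so is its summand $M^\circ=M_\B e$.

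Resolve $M_\B$ by finite free $E_\B$-modules. The equivalence of categories turns this into a resolution of $\Ht$ by finite sums of copies of $P_\B$, and these are flat over $\OK$. Put $N_\B=P_\B\otimes_{\OK}\sigma$. Using (v) and \eqref{ss}, we obtain
\[
H_{q_0+i}(X_{KU^p},\sigma)_\m\cong\Tor_i^{\OK}(\Ht,\sigma)\cong\Tor_i^{E_\B}(M_\B,N_\B).
\]
The second isomorphism is functorial in $\Ht$, so both are $R^\circ$-linear. By (iv)(a), $R\otimes_{R^\circ}M_\B$ is a module over $\widehat E$. As $R^\circ\to R$ and $A^\circ\to A$ are flat, we get
\[
H_i\cong\Tor_i^{\widehat E}\big(R\otimes_{R^\circ}M_\B,\ A\otimes_{A^\circ}N_\B\big)\cong\Tor_i^A(M,N),
\]
the last step being the Morita equivalence between $\widehat E$ and $e\widehat Ee=A$.

Another choice of the $P_v$ gives another idempotent of rank one in $\widehat E$. Since $A$ is local, it equals $u^{-1}eu$ for a unit $u$. The maps $x\mapsto xu$ and $y\mapsto u^{-1}y$ identify the two versions of $M$ and $N$, and are linear over $R$ and $B$ respectively. They are compatible with the Morita isomorphisms, since $xu\otimes u^{-1}y=x\otimes y$ over $\widehat E$.
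\end{proof}

\subsection{Taylor--Wiles level}
For a Taylor--Wiles set $Q$, put
\[
M_Q^\circ=\Hom_\fC\big(P,\Ht_{q_0}(U_1^p(Q))_{\m_Q}\big).
\]
This is an $R_Q^\circ$-module by (iv)(b).

\begin{lemma}\label{descent}
We have $H_0(\Delta_Q,M_Q^\circ)\cong M^\circ$ as $R^\circ$-modules, and $H_1(\Delta_Q,M_Q^\circ)=0$.
\end{lemma}

\begin{proof}
Write $Z_j=\Ht_j(U_1^p(Q))_{\m_Q}$. The Hochschild--Serre spectral sequences at finite level consist of compact modules, so they pass to the inverse limit. With \eqref{iwahori}, this gives
\[
H_i(\Delta_Q,Z_j)\Longrightarrow\Ht_{i+j}(U^p)_\m .
\]
Since $\Delta_Q$ is a $p$-group, a non-zero compact $\O[\Delta_Q]$-module has non-zero coinvariants. Applying this to the lowest non-zero $Z_j$, we see from (v) that $Z_j=0$ for $j<q_0$. Hence push-forward identifies $H_0(\Delta_Q,Z_{q_0})$ with $\Ht$, and $H_1(\Delta_Q,Z_{q_0})$ is a quotient of $\Ht_{q_0+1}(U^p)_\m=0$.

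The bar complex of $\Delta_Q$ with coefficients in $Z_{q_0}$ is a complex in $\fC$ whose terms are finite sums of copies of $Z_{q_0}$. Applying the exact functor $\Hom_\fC(P,-)$ to it proves the lemma.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Freeness}

\begin{theorem}\label{free}
Assume \textup{(i)--(v)}. Then $M$ is a non-zero finite free $R$-module.
\end{theorem}

\begin{proof}
By Proposition \ref{action} and \eqref{dims}, $M$ is finitely generated and non-zero. Choose generators of $\p$, say $s$ of them, and let
\[
\Lambda=A^\circ[[x_1,\dots,x_s]]\surj R^\circ
\]
send the $x_i$ to these generators. We apply Proposition \ref{criterion} with $T=R^\circ$, $L=M^\circ$ and $r=3l_0+s$. The completed localisation of $\Lambda$ at $\p_\Lambda$ is $A[[x]]=A[[x_1,\dots,x_s]]$. Hence
\[
\rank\Phi_\Lambda=6l_0+s\qquad\text{and}\qquad b_i=\dim_E\Tor_i^{A[[x]]}(E,M).
\]

\emph{The bound $b_1\leq rb_0$.} Put $D_j=\Tor_j^A(M,B)=\Tor_j^{A[[x]]}(M,B[[x]])$. Since $N$ is free over $B$, Proposition \ref{action} shows that $H_j$ is a sum of $\rank_BN$ copies of $D_j$. So by \eqref{dims}, the maximal ideal of $B[[x]]$ kills each $D_j$, and $\dim D_1=l_0\dim D_0$. The ring $B[[x]]$ has embedding dimension $2l_0+s$. The change of rings spectral sequence
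\[
\Tor_i^{B[[x]]}(E,D_j)\Longrightarrow\Tor_{i+j}^{A[[x]]}(E,M)
\]
therefore gives $b_0=\dim D_0$ and
\[
b_1\leq(2l_0+s)\dim D_0+\dim D_1=(3l_0+s)\,b_0 .
\]

\emph{Conditions \textup{(a)} and \textup{(b)}.} Given $n$, choose $Q$ as in Lemma \ref{primes}, and put
\[
\Lambda'=\Lambda[\Delta_Q],\qquad T'=R_Q^\circ,\qquad L'=M_Q^\circ .
\]
The ring $R_Q^\circ$ is an $A^\circ[\Delta_Q]$-algebra. Lifting the images of the $x_i$ from $R^\circ$ to $R_Q^\circ$ gives a map $\Lambda'\to R_Q^\circ$ of complete local rings. By \eqref{RQ} it is surjective modulo the augmentation ideal of $\O[\Delta_Q]$, so it is surjective.

We have $\Tor_i^{\Lambda'}(\Lambda,L')=H_i(\Delta_Q,M_Q^\circ)$, so condition (a) is Lemma \ref{descent}. Next, $\Phi_{\Lambda'}=\Phi_\Lambda\oplus(\O\otimes_\Z\Delta_Q)$, and $\ell_n(\O\otimes_\Z\Delta_Q)=|Q|n$ because $Q$ has level $n$. By Proposition \ref{cotangent},
\[
\ell_n(\Phi_{\Lambda'})-\ell_n(\Phi_{T'})\geq(6l_0+s+|Q|)\,n-(3l_0+|Q|)\,n-C=rn-C .
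\]
This is condition (b). Thus $M^\circ_\p$ is free over $R^\circ_\p$, and $M$ is free over $R$.
\end{proof}

\begin{corollary}\label{RT}
We have $R\cong\T_\p^\wedge$ and $R\otimes_AB=E$. In particular, $H^1_g(\GFS,\ad^0\rho)=0$.
\end{corollary}

\begin{proof}
The ring $R$ acts faithfully on $M$, and it acts through its quotient $\T_\p^\wedge$. This gives the first assertion. Next, $D_0=M\otimes_AB$ is a non-zero free module over $R\otimes_AB$, and it is killed by $\p$. So $R\otimes_AB=E$. The tangent space of $R\otimes_AB$ is $H^1_g(\GFS,\ad^0\rho)$.
\end{proof}

\begin{remark}\label{patched}
This remark is not needed for what follows. Suppose that instead of (iv)(b) one is given the patched objects to which hypothesis (iv) of \cite{Mol24} refers. Under (v), these consist of:
\begin{itemize}
\item a power series ring $\O_\infty$ in $t$ variables over $\O$;
\item a power series ring $R_\infty$ in $t-3|S|-3l_0$ variables over the completed tensor product of the framed local deformation rings at $S$;
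\item a map $\O_\infty\to R_\infty$ and an $A^\circ$-algebra surjection $\O\otimes_{\O_\infty}R_\infty\surj R^\circ$;
\item an $R_\infty$-module $M_\infty$, with a commuting action of $E_\B$, such that $\O\otimes^{\mathbf L}_{\O_\infty}M_\infty=M_\B$.
\end{itemize}
The proof of Theorem \ref{free} then works with the same square for every $n$. Let the $x_i$ come from generators of $\p_{R_\infty}$, and take $\Lambda'=\Lambda\mathbin{\widehat\otimes}_\O\O_\infty$, $T'=R_\infty$ and $L'=M_\infty e$. Condition (a) is the last item above. By \eqref{generic}, the space of cocycles $Z^1(\GFv,\ad^0\rho)$ has dimension $6$ if $v\mid p$ and $3$ for the other $v\in S$. Hence $\rank\Phi_{T'}=t+3l_0$, while $\rank\Phi_{\Lambda'}=t+6l_0+s$. Condition (b) follows from \eqref{ell}.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $F$ be a CM field in which $p\geq5$ splits completely, and let $\Pi$, $U^p$, $\sigma$ and $\rho$ be as in Section \ref{setting}. Assume that:
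\begin{itemize}
\item[(i)] $\rhobar$ is absolutely irreducible and $\rhobar(\Gamma_{F(\zeta_p)})$ is adequate;
\item[(ii)] $\rho_v$ is irreducible of type $(\lambda_v,\tau_v,\eps)$ for all $v\mid p$;
\item[(iii)] the Weil--Deligne representation of $\rho_v$ is generic for all $v\in S$;
\item[(iv)] local-global compatibility holds in the sense of Section \ref{hyp};
\item[(v)] $\Ht_\ast(U^p)_\m$ is concentrated in degree $q_0$.
\end{itemize}
Then the natural action of Proposition \ref{action} makes $H_\ast(X_{KU^p},\sigma)_\Pi$ a free graded $\Tor_\ast^A(R,B)$-module, with $m_\Pi$ generators in degree $q_0$.

Moreover, $R$ is formally smooth if and only if $H^2(\GFS,\ad^0\rho)=0$. In that case there is a canonical isomorphism of graded-commutative rings
\[
\Tor_\ast^A(R,B)\cong{\bigwedge}^\ast H^1_f(\GFS,\ad^0\rho(1)).
\]
\end{theorem}

\begin{proof}
The module $M$ is free over $R$ by Theorem \ref{free}, and $N$ is free over $B$. So $H_\ast\cong\Tor_\ast^A(M,N)$ is a direct sum of copies of $\Tor_\ast^A(R,B)$. Since $R\otimes_AB=E$, the number of copies is $\dim H_0=m_\Pi$. This proves the first assertion. It also shows that $\dim\Tor_1^A(R,B)=l_0$.

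If $H^2(\GFS,\ad^0\rho)=0$, then $R$ is formally smooth by obstruction theory. Assume now that $R$ is formally smooth. Let $I$ and $J$ be the kernels of $A\to R$ and $A\to B$. By Corollary \ref{RT} we have $JR=\m_R$. Hence $A\to R$ is surjective, and it maps $J$ onto $\m_R$ and $\m_AJ$ onto $\m_R^2$. Define $V$ by the exact sequence
\begin{equation}\label{V}
0\to V\to J/\m_AJ\to\m_R/\m_R^2\to0 .
\end{equation}
Every element of $V$ lifts to $I\cap J$. So $J$ has a minimal system of generators $y_1,\dots,y_a,z_1,\dots,z_b$ in which the $y_i$ map to a regular system of parameters of $R$, while the $z_j$ lie in $I$ and give a basis of $V$.

Since $A$ and $B$ are regular, these generators form a regular sequence, and $a+b=4l_0$. Their Koszul complex is a differential graded algebra resolving $B$. Its base change to $R$ is the tensor product over $E$ of the Koszul complex of $(y_i)$ over $R$, which resolves $E$, with an exterior algebra on $b$ generators with zero differential. Therefore
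\[
\Tor_\ast^A(R,B)={\bigwedge}^\ast\Tor_1^A(R,B),
\]
and the $z_j$ form a basis of $\Tor_1^A(R,B)=(I\cap J)/IJ$. Thus the canonical map $(I\cap J)/IJ\to V$ is an isomorphism.

It follows that $b=l_0$, and so $\dim H^1(\GFS,\ad^0\rho)=a=3l_0$. The global Euler characteristic formula now gives $H^2(\GFS,\ad^0\rho)=0$.

It remains to identify $V$. For $v\in S$ not above $p$, we have $H^1_f(\GFv,\ad^0\rho)=H^1(\GFv,\ad^0\rho)$, by \eqref{generic} and the local Euler characteristic formula. The Poitou--Tate sequence for the Bloch--Kato conditions \cite[II.2.2]{FPR94} therefore gives an exact sequence
\[
H^1(\GFS,\ad^0\rho)\to\bigoplus_{v\mid p}\frac{H^1(\GFv,\ad^0\rho)}{H^1_f(\GFv,\ad^0\rho)}\to H^1_f(\GFS,\ad^0\rho(1))^\vee\to0 .
\]
Since $A$ and $B$ are regular, $J/\m_AJ$ is the kernel of $\m_A/\m_A^2\to\m_B/\m_B^2$. By the description of the tangent spaces in Sections \ref{setting} and \ref{local}, the first map above is thus the dual of the surjection in \eqref{V}. Its cokernel is $V^\vee$. Hence $V\cong H^1_f(\GFS,\ad^0\rho(1))$ canonically.
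\end{proof}

\begin{thebibliography}{CGH+20}

\bibitem[ACC+23]{ACC} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm, B.~Le Hung, J.~Newton, P.~Scholze, R.~Taylor and J.~Thorne, \emph{Potential automorphy over CM fields}, Ann. of Math. \textbf{197} (2023).

\bibitem[All16]{All16} P.~Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. \textbf{165} (2016).

\bibitem[BIK20]{BIK} S.~Brochard, S.~Iyengar and C.~Khare, \emph{A freeness criterion without patching for modules over local rings}, arXiv:2010.08026.

\bibitem[Bro22]{Bro22} S.~Brochard, \emph{Independent sequences and freeness criteria}, arXiv:2204.07006.

\bibitem[CE12]{CE12} F.~Calegari and M.~Emerton, \emph{Completed cohomology---a survey}, in: Non-abelian fundamental groups and Iwasawa theory, Cambridge Univ. Press, 2012.

\bibitem[CG18]{CG18} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018).

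\bibitem[CGH+20]{CGH20} A.~Caraiani, D.~Gulotta, C.-Y.~Hsu, C.~Johansson, L.~Mocz, E.~Reinecke and S.-C.~Shih, \emph{Shimura varieties at level $\Gamma_1(p^\infty)$ and Galois representations}, Compos. Math. \textbf{156} (2020).

\bibitem[Clo90]{Clo90} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem[DDT97]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, in: Elliptic curves, modular forms and Fermat's last theorem, International Press, 1997.

\bibitem[FPR94]{FPR94} J.-M.~Fontaine and B.~Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994.

\bibitem[GN22]{GN22} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

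\bibitem[GV18]{GV18} S.~Galatius and A.~Venkatesh, \emph{Derived Galois deformation rings}, Adv. Math. \textbf{327} (2018).

\bibitem[HT17]{HT17} D.~Hansen and J.~Thorne, \emph{On the $\GL_n$-eigenvariety and a conjecture of Venkatesh}, Selecta Math. \textbf{23} (2017).

\bibitem[Kis04]{Kis04} M.~Kisin, \emph{Geometric deformations of modular Galois representations}, Invent. Math. \textbf{157} (2004).

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem[KP26]{KP26} C.~Khare and S.~Patrikis, \emph{Effective bounds for adjoint Bloch--Kato Selmer groups of Hilbert modular forms}, arXiv:2611.33361.

\bibitem[KT17]{KT17} C.~Khare and J.~Thorne, \emph{Potential automorphy and the Leopoldt conjecture}, Amer. J. Math. \textbf{139} (2017).

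\bibitem[Mol24]{Mol24} D.~Molin, \emph{On completed homology and a conjecture of Venkatesh}, arXiv:2407.04228.

\bibitem[Mol26]{Mol26} D.~Molin, \emph{On derived Galois deformation rings in characteristic $0$ and a conjecture of Venkatesh}, arXiv:2611.28988.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Nys96]{Nys96} L.~Nyssen, \emph{Pseudo-repr\'esentations}, Math. Ann. \textbf{306} (1996).

\bibitem[Pan22]{Pan22} L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem[Pa\v{s}13]{Pas13} V.~Pa\v{s}k\={u}nas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES \textbf{118} (2013).

\bibitem[Pa\v{s}15]{Pas15} V.~Pa\v{s}k\={u}nas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. \textbf{164} (2015).

\bibitem[Sch15]{Sch15} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

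\bibitem[Tho12]{Tho12} J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu \textbf{11} (2012).

\bibitem[Wil95]{Wil95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
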